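\documentclass{amsart}

\usepackage{amsmath,amsfonts}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\ad}{ad}

\newtheorem{dummy}{Dummy}
\numberwithin{dummy}{section}
\numberwithin{equation}{section}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{cor}[dummy]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[dummy]{Remark}

\begin{document}

\title[Thin Lie algebras with second diamond in degree $2q-1$]%
{Classification of thin Lie algebras\\ with second diamond in degree $2q-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thin Lie algebras are positively graded Lie algebras whose components have dimension at most two and satisfy a covering property. The two-dimensional components are called diamonds.
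We classify the infinite-dimensional thin Lie algebras of odd characteristic $p$ with second diamond in degree $2q-1$, where $q$ is a power of $p$.
Each of them either comes from a graded Lie algebra of maximal class, or is one of the known loop algebras of the Hamiltonian algebras $H(2\colon\mathbf{n};\omega_2)$.
This proves a conjecture of Avitabile and Mattarei.
The classification extends to characteristic two if $q>2$ and the quotient preceding the second diamond is metabelian.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The coclass theory initiated by Leedham-Green and Newman~\cite{LGN} showed that pro-$p$ groups become tractable when their lower central factors are required to be small.
The same requirement makes sense for a Lie algebra $L=\bigoplus_{i\ge1}L_i$ generated by a two-dimensional component $L_1$.
In the narrowest case all other components are one-dimensional, and $L$ is said to have \emph{maximal class}.
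In prime characteristic such algebras need not be soluble~\cite{Sha}, and there are uncountably many of them~\cite{CMN}.
They were classified by Caranti and Newman~\cite{CN} in odd characteristic, and by Jurman~\cite{Jur} in characteristic two.

The next case is that of \emph{thin} Lie algebras, introduced in~\cite{CMNS} as a tool for the study of thin groups.
Here $\dim L_1=2$, and the \emph{covering property} holds:
\begin{equation}\label{eq:covering}
[u,L_1]=L_{i+1}\qquad\text{whenever $0\neq u\in L_i$.}
\end{equation}
All thin Lie algebras in this paper have infinite dimension.
Their components have dimension one or two, and those of dimension two are the \emph{diamonds}.
The first diamond is $L_1$.
In odd characteristic $p$ the second diamond, if there is one, has degree $3$, $5$, $q$ or $2q-1$, where $q$ is a power of $p$~\cite{CMNS,AJ}.
The last two values give large families.
The algebras with second diamond in degree $q$, called Nottingham algebras, have recently been classified for $p>3$ and $q>5$ by Avitabile, Caranti and Mattarei~\cite{ACM}.
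This paper deals with the other family, whose members were named \emph{$(-1)$-algebras} in~\cite{CM99}.

In the known $(-1)$-algebras each diamond after the first has a \emph{type}, which is a scalar or $\infty$.
Caranti and Mattarei~\cite{CM99} related the algebras with all diamonds of infinite type to certain algebras of maximal class.
They also constructed an algebra with all diamonds of finite type, and characterized it for $p>3$ by the type of its second diamond.
In~\cite{CM05} they realized it as a loop algebra of a non-graded Hamiltonian algebra $H(2\colon\mathbf{n};\omega_2)$, with respect to a thin grading.
Further gradings of these Hamiltonian algebras were found by Avitabile and Mattarei~\cite{AM05}.
They give algebras in which consecutive diamonds of finite type are separated by $p^s-1$ diamonds of infinite type.
In odd characteristic each of these is determined by its structure up to the earliest diamond of finite type, by a theorem of Avitabile~\cite{Avi}.

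Avitabile and Mattarei conjectured in~\cite{AM09} that there are no other $(-1)$-algebras, at least in odd characteristic.
They proved that the earliest diamond of finite type has the expected degree, provided the diamonds up to that one are evenly spaced, and singled out this proviso as the main obstacle to a classification.
They also left three questions open: whether every diamond has a type, whether all one-dimensional components not immediately preceding a diamond have the same centralizer in $L_1$, and which distances can occur between consecutive diamonds.

We prove the conjecture, with no restriction on the odd prime $p$, on $q$ or on the ground field, and we answer the three questions.
In particular, the loop algebras of~\cite{CM05} and~\cite{AM05} are the only $(-1)$-algebras with a diamond of finite nonzero type.
The proof also works in characteristic two, under a hypothesis on the components before the second diamond which is automatic in odd characteristic (see Remark~\ref{rem:two}).

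The paper is arranged as follows.
Section~\ref{sec:generalities} fixes notation.
In Section~\ref{sec:families} we construct the algebras in every prime characteristic and state the classification, which is Theorem~\ref{thm:main}.
The three questions are answered in Section~\ref{sec:diamonds}.
The rest of the proof rests on one family of relations between $(\ad x)^q$ and the inner derivations given by $[x,z,\dots,z]$, where $x$ is a generator and $z$ has degree $q-1$.
We obtain these in Section~\ref{sec:relations}.
In Section~\ref{sec:earliest} we use them to show that the proviso of~\cite{AM09} always holds.
In Section~\ref{sec:finite} we determine the algebras with a diamond of finite type.
That section gives new proofs of the uniqueness results of~\cite{CM99} and~\cite{Avi} and of the result of~\cite{AM09} quoted above, and extends them to all characteristics.

Several tools are borrowed.
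The passage to algebras of maximal class is due to~\cite{CM99}, and the adjoint action of $z$ was already used in~\cite{AM09}.
The translation of binomial conditions into a polynomial congruence, in Section~\ref{sec:diamonds}, follows an idea of Mattarei~\cite{Mat:chains}.

\section{Generalities about $(-1)$-algebras}\label{sec:generalities}

Throughout, $\F$ is a field of prime characteristic $p$, and $q>2$ is a power of $p$.
We write $L^j=\bigoplus_{i\ge j}L_i$.

\begin{definition}\label{def:minus-one}
A \emph{$(-1)$-algebra} with parameter $q$ is a thin Lie algebra $L$ over $\F$ with second diamond $L_{2q-1}$, such that $L/L^{2q-1}$ is metabelian.
\end{definition}

Caranti and Jurman~\cite{CJ} proved that $L/L^k$ is metabelian whenever $L$ is a thin Lie algebra of odd characteristic with second diamond $L_k$ (see also~\cite{AJM}).
Hence the last condition is redundant for $p$ odd.
It means that $L_1$ has a basis $x,y$ such that $y$ centralizes $L_2,\dots,L_{2q-3}$.
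By~\eqref{eq:covering}, no nonzero homogeneous element is centralized by both $x$ and $y$.

Long brackets are left-normed and operators act on the right, so that $u\,(\ad w)=[u,w]$.
We put $X=\ad x$, $Y=\ad y$, $y_i=yX^i$ and $Y_i=\ad y_i$.
The Jacobi identity gives
\begin{equation}\label{eq:Jacobi}
Y_i=\sum_{j=0}^i(-1)^j\binom{i}{j}X^jYX^{i-j},
\end{equation}
and the choice of $y$ gives
\begin{equation}\label{eq:commute}
Y_iY=YY_i\qquad\text{for $0\le i\le 2q-4$.}
\end{equation}

It is convenient to record the action of $x$ and $y$ in the following form.

\begin{definition}\label{def:table}
Let $L$ be a positively graded Lie algebra with $L_1=\langle x,y\rangle$.
A \emph{table} for $L$ consists of an infinite sequence of \emph{strings} $S_k$ and of pairs of scalars $(\zeta_k,\mu_k)\ne(0,0)$.
The string $S_k$ has a \emph{length} $\ell_k\ge q$, and consists of nonzero homogeneous elements $e(k,a)$, for $0\le a<\ell_k$.
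Writing $b_k=e(k,\ell_k-1)$ and $v_k=e(k,1)$, we require that the first $b_k$ be $y$, and that
\begin{equation}\label{eq:table}
\begin{aligned}
e(k,a)X&=e(k,a-1)\quad(a\ge1),&\qquad e(k,0)X&=\mu_k\,b_{k+1}X,\\
e(k,a)Y&=0\quad(a\ge2),& v_kY&=\zeta_k\,b_{k+1},\\
&& e(k,0)Y&=-\zeta_k\,b_{k+1}X.
\end{aligned}
\end{equation}
If $\zeta_k=0$ we require that $\mu_k=1$ and $e(k,0)=b_{k+1}$.
Apart from these repetitions, $x$ and the elements $e(k,a)$ must form a basis of $L$.
\end{definition}

The component $\langle e(k,0),b_{k+1}\rangle$ is a diamond when $\zeta_k\neq0$.
Its \emph{type}, in the sense of~\cite{CM99}, is $\zeta_k/\mu_k\in\F\cup\{\infty\}$.
When $\zeta_k=0$ the component is one-dimensional, and is called a \emph{fake} diamond, of type zero.
An algebra with a table is thin.
Indeed, $X$ and $Y$ send $\beta e(k,0)+\gamma b_{k+1}$ to $(\beta\mu_k+\gamma)b_{k+1}X$ and $-\beta\zeta_kb_{k+1}X$, which proves~\eqref{eq:covering} for the diamonds, and the other components offer no difficulty.

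The lengths and the types determine $L$ up to isomorphism.
In fact, if two algebras have tables with the same lengths and types, then after multiplying each string by a suitable scalar they have the same pairs $(\zeta_k,\mu_k)$.
The linear bijection $\varphi$ which matches their bases commutes with $X$ and $Y$.
The elements $w$ such that $[u,w]\varphi=[u\varphi,w\varphi]$ for all $u$ form a subalgebra containing $x$ and $y$, and so $\varphi$ is an isomorphism.

A string of length $2q-1$ can be \emph{cut} into two strings of length $q$ which share the element $e(k,q-1)$.
The first of them is given the pair $(0,1)$, and the second keeps the pair $(\zeta_k,\mu_k)$.
The result is another table for the same algebra.

\section{Two families of $(-1)$-algebras}\label{sec:families}

\subsection{Algebras arising from graded Lie algebras of maximal class}\label{subsec:maximal}

This construction is taken from~\cite{CM99}.
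Let $M$ be an infinite-dimensional graded Lie algebra of maximal class.
Its \emph{two-step centralizers} are the subspaces $C_i=C_{M_1}(M_i)$, for $i\ge2$.
Suppose that exactly two of them are distinct, say $C_2=\langle d\rangle$ and $\langle x\rangle$.
Let $i_1<i_2<\cdots$ be the indices with $C_i=\langle x\rangle$.
The numbers $i_1,\ i_2-i_1,\ i_3-i_2,\dots$ are the \emph{constituent lengths} of $M$, and they determine $M$.
According to~\cite[Section~5]{CMN} (see also~\cite{Mat:chains}) the sequence is infinite and $i_1$ is twice a power of $p$.
If $i_1=2q$, as we assume, then all constituent lengths lie between $q$ and $2q$.

Put $y=[x,d]$, $D=\ad d$, $\ell_1=2q-1$, and $\ell_k=i_k-i_{k-1}$ for $k>1$.
Define recursively $b_1=y$, $e(k,a)=b_kX^{\ell_k-1-a}$ and $b_{k+1}=e(k,0)D$.
These elements form a basis of $M^2$, and we have $e(k,0)X=0$, and $e(k,a)D=0$ for $a>0$.
Hence $M$ has a second grading, in which $x$ has degree one and $d$ has degree zero.
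We give this grading to the subalgebra
\[
\cT(M)=\langle x\rangle\oplus M^2.
\]
Because $Y=XD-DX$, the formulas~\eqref{eq:table} hold with $(\zeta_k,\mu_k)=(1,0)$ for all $k$.
Thus, $\cT(M)$ is a $(-1)$-algebra with parameter $q$ and all diamonds of infinite type.

\subsection{Algebras arising from Hamiltonian Lie algebras}\label{subsec:Hamiltonian}

The following model is adapted from the Poisson bracket of $H(2\colon\mathbf{n};\omega_2)$ used in~\cite{CM05}.
Fix $s\ge0$ and put $K=p^s$.
Let $P$ be the algebra of divided powers over $\F[t,t^{-1}]$ with basis $\xi^{(i)}\eta^{(a)}$, for $0\le i<K$ and $0\le a<q$.
Write $\bar\xi=\xi^{(K-1)}$ and $\bar\eta=\eta^{(q-1)}$.
Consider the commuting derivations
\[
f\mapsto f'=\frac{\partial f}{\partial\eta}
\qquad\text{and}\qquad
\partial=\frac{\partial}{\partial\xi}+\bar\xi t^2\frac{\partial}{\partial t}.
\]
For an integer $n=rK-i$, with $0\le i<K$, put $f_n=\xi^{(i)}t^r$.
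Then $f_1=\bar\xi t$, and
\begin{equation}\label{eq:pattern}
\partial f_n=\zeta_nf_{n+1},\quad f_1f_n=\mu_nf_{n+1},
\quad\text{where }
(\zeta_n,\mu_n)=
\begin{cases}
(r,1)&\text{if $n=rK$,}\\
(1,0)&\text{if $K\nmid n$.}
\end{cases}
\end{equation}
Like any bracket formed in this way from two commuting derivations,
\[
[f,g]=(1+f_1\bar\eta)(f'\,\partial g-g'\,\partial f)
\]
makes $P$ into a Lie algebra.
It is graded by giving $f_n\eta^{(a)}$ the degree $(n+1)(q-1)+1-a$.
The elements $f_n$ with $pK\mid n$ are central, and we pass to the quotient by their span.

Let $x=\pm f_{-1}$, with the sign chosen so that $\partial x=1$, and let $y=\bar\eta$.
We denote by $\cL(q,s)$ the subalgebra which they generate.
We have $[f,x]=(1+f_1\bar\eta)f'$ and $[f,y]=-\eta^{(q-2)}\partial f$.
It follows that the elements
\[
e(n,0)=f_n+\mu_nf_{n+1}\bar\eta,
\qquad
e(n,a)=f_n\eta^{(a)}\quad(0<a<q),
\]
for $n\ge0$, form a table for $\cL(q,s)$.
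All its strings have length $q$, and its pairs are those in~\eqref{eq:pattern}.
Hence $\cL(q,s)$ is a $(-1)$-algebra with parameter $q$.
For $n\ge0$ it has a possibly fake diamond in degree $(n+1)(q-1)+1$, of type $r$ if $n=rp^s$, and of infinite type if $p^s\nmid n$.
This is the pattern of the loop algebra constructed in~\cite{CM05} when $s=0$, and of that constructed in~\cite{AM05} when $s>0$.

\begin{theorem}\label{thm:main}
Let $\F$ be a field of prime characteristic $p$, and let $q>2$ be a power of $p$.
Up to isomorphism, the $(-1)$-algebras over $\F$ with parameter $q$ are the following, each listed once:
\begin{enumerate}
\item the algebras $\cT(M)$, where $M$ ranges over the isomorphism classes of infinite-dimensional graded Lie algebras of maximal class with exactly two distinct two-step centralizers and first constituent of length $2q$;
\item the algebras $\cL(q,s)$, for $s\ge0$.
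\end{enumerate}
If $p$ is odd, these are all the thin Lie algebras over $\F$ with second diamond in degree $2q-1$.
\end{theorem}

It is easy to see that there are no repetitions.
The element $y$ is unique up to a scalar, and replacing $x$ with $\gamma x+\beta y$ multiplies $[v_k,x,x]$ by $\gamma^2$.
Hence having infinite type is an intrinsic property of a diamond.
The earliest two-dimensional component of finite type in $\cL(q,s)$ has degree $(p^s+1)(q-1)+1$, and $\cT(M)$ has none.
The degrees of the diamonds of $\cT(M)$ determine the constituent lengths of $M$.
Completeness of the list will follow from Theorems~\ref{thm:infinite} and~\ref{thm:finite}.

The algebras $M$ in~(1) are known from~\cite{CN,Jur}.
For $p>5$ there is a single thin Lie algebra with second diamond in degree $5$, a loop algebra of type $A_2$ (see~\cite{CMNS} and the comments in~\cite{Mat:sandwich}).
Together with the results quoted in the Introduction this gives the following.

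\begin{cor}
A thin Lie algebra $L$ of characteristic $p>5$ with $\dim L_3=1$ is an algebra of maximal class as classified in~\cite{CN}, or the algebra of type $A_2$ of~\cite{CMNS}, or a Nottingham algebra as classified in~\cite{ACM}, or one of the algebras in Theorem~\ref{thm:main}.
\end{cor}

\begin{rem}\label{rem:two}
In characteristic two there are thin Lie algebras with second diamond $L_{2q-1}$ for which $L/L^{2q-1}$ is not metabelian.
As explained in~\cite{AJM}, they are naturally regarded as algebras of Nottingham type whose second diamond is fake.
We do not classify them.
Neither do we treat $q=2$, where the second diamond is $L_3$.
\end{rem}

\section{The diamonds of a $(-1)$-algebra}\label{sec:diamonds}

From now on $L$ is a $(-1)$-algebra with parameter $q$.
We construct a table for $L$, one string at a time.

Put $b_1=y$, and suppose that $b_k$ is a nonzero homogeneous element with $b_kY=0$.
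Let $d_k$ be the least positive integer such that $b_kX^{d_k-1}Y\ne0$.
If there is none, put $d_k=\infty$ and stop.
Thus $d_k\ge2$, and $d_1=2q-2$.
By the covering property $b_kX^i$ spans a homogeneous component for $0<i<d_k$.
If $d_k$ is finite we put
\[
e(k,a)=b_kX^{d_k-a}\quad(0\le a\le d_k),\qquad v_k=e(k,1),\qquad b_{k+1}=v_kY.
\]
Then $e(k,0)$ and $b_{k+1}$ span the component after $\langle v_k\rangle$.
With $u=e(k,2)$ we have
\[
0=[u,[x,y,y]]=u(XY^2-2YXY+Y^2X)=b_{k+1}Y,
\]
so the construction continues.
As $b_{k+1}X$ spans its component, there are scalars with
\[
e(k,0)Y=\alpha_k\,b_{k+1}X,\qquad e(k,0)X=\mu_k\,b_{k+1}X.
\]
If $\alpha_k=0$ then $e(k,0)-\mu_kb_{k+1}$ is central, and hence zero.
If $\alpha_k\ne0$ then $e(k,0)$ and $b_{k+1}$ are linearly independent.
Our aim is to show that $\alpha_k=-1$ for all $k$.

Let $I_k$ be the span of the elements $b_jX^i$ with $j\ge k$ and $0\le i\le d_j$, read as zero if $b_k$ is not defined.
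Then $I_kX\subseteq I_k$ and $I_kY\subseteq I_{k+1}$, whence $I_kY_i\subseteq I_{k+1}$ for all $i$.
Moreover,
\begin{equation}\label{eq:member}
b_kX^i\in I_{k+1}\quad\text{if and only if}\quad i>d_k,\ \text{or $i=d_k$ and $\alpha_k=0$.}
\end{equation}
Because $y_{2q-1}=\mu_1[y_{2q-3},y,x]$ we have
\begin{equation}\label{eq:drop}
I_kY_{2q-1}\subseteq I_{k+2}.
\end{equation}
When $e(k,a)Y_i$ is expanded by means of~\eqref{eq:Jacobi}, the terms with $j<a-1$ vanish and those with $j>a$ lie in $I_{k+2}$.
Therefore, for $i\ge a-1$,
\begin{equation}\label{eq:key}
e(k,a)Y_i\equiv(-1)^{a-1}\left(\binom{i}{a-1}-\alpha_k\binom{i}{a}\right)b_{k+1}X^{i-a+1}\pmod{I_{k+2}}.
\end{equation}

We deal first with the large values of $d_k$.

\begin{lemma}\label{lemma:long}
Suppose that $2q-2\le d_k<\infty$, or that $p=2$ and $d_k=2q-3$.
Then $\alpha_k=-1$.
\end{lemma}

\begin{proof}
Suppose that $\alpha=\alpha_k\ne-1$.
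Take $a=2q-2$ in the first case and $a=2q-3$ in the second, so that $a>q$.
From $(1-t)^{2q-1}=(1-t^q)(1+t+\dots+t^{q-1})$ we see that $(-1)^j\binom{2q-1}{j}=-1$ in $\F$ for $q\le j<2q$.
Hence~\eqref{eq:drop} and~\eqref{eq:key} give
\[
(1+\alpha)\,b_{k+1}X^{2q-a}\in I_{k+2}.
\]

If $p=2$ then $d_{k+1}$ is $2$ or $3$, by~\eqref{eq:member}.
The element $u=e(k,5-d_{k+1})$ satisfies $uY=0$, while $uY_3\equiv(1+\alpha)v_{k+1}$ modulo $I_{k+2}$ by~\eqref{eq:key}.
Thus $uY_3Y\ne0=uYY_3$.
This contradicts~\eqref{eq:commute}, because $q\ge4$.

If $p$ is odd then $d_{k+1}=2$ and $\alpha_{k+1}=0$.
Modulo $I_{k+3}$ we find that $e(k,0)Y_1Y\equiv0$ and $e(k,0)YY_1=\alpha v_{k+1}Y_1\equiv\alpha b_{k+2}X$.
Hence $\alpha=0$.
But then $v_kY_1Y\equiv b_{k+2}$ and $v_kYY_1=-b_{k+2}$, again contradicting~\eqref{eq:commute}.
\end{proof}

\begin{theorem}\label{thm:table}
Every $(-1)$-algebra with parameter $q$ has a table $S_1,S_2,\dots$ in which $\ell_1=2q-1$ and $\zeta_k=1$ for all $k$.
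Each length $\ell_k$ equals either $2q$, or $2q-p^j$ with $1\le p^j\le q$.
\end{theorem}

\begin{proof}
We show by induction that $d_k$ is finite, that $\alpha_k=-1$, and that $\ell_k=d_k+1$ has the stated form.
For $k=1$ this follows from Lemma~\ref{lemma:long}.
Let $k>1$, and write $d=d_k$ and $\ell=d+1$.
By the inductive hypothesis and~\eqref{eq:key},
\begin{equation}\label{eq:key2}
e(k-1,a)Y_i\equiv(-1)^{a-1}\binom{i+1}{a}b_kX^{i-a+1}\pmod{I_{k+1}}
\end{equation}
for $0\le a\le q-1$ and $i\ge a-1$.
Taking $a=0$ and $i=2q-1$, we obtain from~\eqref{eq:drop} that $b_kX^{2q}\in I_{k+1}$.
Hence $d$ is finite.
If $d\ge2q-2$ then $\alpha_k=-1$ by Lemma~\ref{lemma:long}, so $d<2q$ by~\eqref{eq:member}, and we are done.

Suppose that $d\le2q-3$, and put $A=\min(q-1,\,2q-2-d)\ge1$.
For $0\le a\le A$ we apply~\eqref{eq:commute}, with $i=d+a-2$, to $e(k-1,a)$.
Modulo $I_{k+2}$ the left-hand side is $(-1)^{a-1}\binom{d+a-1}{a}b_{k+1}$, by~\eqref{eq:key2}.
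By~\eqref{eq:key} the right-hand side is
\begin{align*}
-e(k,d-1)Y_{d-2}&\equiv-(-1)^db_{k+1}&&\text{if $a=0$,}\\
e(k,d)Y_{d-1}&\equiv(-1)^{d-1}b_{k+1}&&\text{if $a=1$,}
\end{align*}
and it is zero if $a\ge2$.
Thus, in $\F$ we have $(-1)^d=1$, $d=-1$, and $\binom{d+a-1}{a}=0$ for $2\le a\le A$.
It follows that $(1-t)^{-d}\equiv1-t$ modulo $t^{A+1}$ in $\F[[t]]$, that is,
\[
(1-t)^\ell\equiv1\pmod{t^{A+1}}.
\]
Hence the highest power $p^j$ of $p$ dividing $\ell$ exceeds $A$.
If $p^j\ge q$ then $\ell=q$.
Otherwise $A=2q-2-d$, so $2q-\ell=A+1$ is a positive multiple of $p^j$ not exceeding $p^j$, and $\ell=2q-p^j$.

It remains to find $\alpha_k$.
If $d=2q-3$, then $d=-1$ in $\F$ forces $p=2$, and Lemma~\ref{lemma:long} applies.
Otherwise we may apply~\eqref{eq:commute}, with $i=d$, to $v_{k-1}$.
Modulo $I_{k+2}$ this gives
\[
0=(d+1)\,b_kX^dY\equiv e(k,d)Y_d\equiv(-1)^{d-1}(d-\alpha_k)\,b_{k+1}X,
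\]
and so $\alpha_k=d=-1$.
\end{proof}

This answers the questions of~\cite{AM09}.
Every diamond after the first has a type, and $y$ centralizes every one-dimensional component which does not immediately precede a diamond.
The degrees of consecutive diamonds differ by $2q-1$ or by $2q-1-p^j$.

With the table at hand, the argument of~\cite{CM99} for diamonds of infinite type takes only a few lines.

\begin{theorem}\label{thm:infinite}
If $\mu_k=0$ for all $k$, then $L\cong\cT(M)$ for some $M$ as in Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
Define a linear map $D$ on $L$ by $xD=y$, $e(k,0)D=b_{k+1}$, and $e(k,a)D=0$ for $a>0$.
The table shows that $XD-DX=Y$ and $YD=DY=0$.
Hence $[u,w]D=[uD,w]+[u,wD]$ holds for all $u$ when $w$ is $x$ or $y$.
The elements $w$ with this property form a subalgebra, so $D$ is a derivation.

Let $M=L\oplus\langle d\rangle$, with $[u,d]=uD$.
Give degree one to $x$ and $d$, and degrees $2,3,\dots$ to the elements
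$b_1,\dots,e(1,0),b_2,\dots,e(2,0),\dots$, in this order.
Since $x$ and $d$ generate $M$ and both raise degrees by one, $M$ is a graded Lie algebra of maximal class.
Its two-step centralizers are $\langle d\rangle$ and $\langle x\rangle$, its constituent lengths are $2q,\ell_2,\ell_3,\dots$, and $L=\cT(M)$.
\end{proof}

\section{Some relations between derivations}\label{sec:relations}

Consider the table of Theorem~\ref{thm:table}, or one obtained from it by cutting strings.
Put $c_k=\ell_k-q$.
We call $S_k$ \emph{short} if $c_k=0$, and \emph{long} otherwise.
As $q>2$, a long string has $2\le c_k\le q$.

Put $z=-y_{q-2}$, and define $x_1=[x,z]=y_{q-1}$ and $x_{k+1}=[x_k,z]$.
We work with the derivations
\[
\Theta=X^q,\qquad Z=\ad z,\qquad X_k=\ad x_k,\qquad U=X_1=XZ-ZX.
\]
They satisfy $X_{k+1}=X_kZ-ZX_k$, and hence
\begin{equation}\label{eq:Xk}
X_k=\sum_{i=0}^{k-1}(-1)^i\binom{k-1}{i}Z^iUZ^{k-1-i}.
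\end{equation}
The table gives at once
\begin{equation}\label{eq:Theta}
e(k,a)\Theta=
\begin{cases}
\mu_k\,e(k+1,a-1+c_{k+1})&\text{if $1\le a\le q-1$,}\\
e(k,a-q)&\text{if $a\ge q$.}
\end{cases}
\end{equation}
In particular, $b_k\Theta=\mu_kb_{k+1}X$ if $S_k$ is short, and $b_k\Theta=e(k,c_k-1)$ if $S_k$ is long.

\begin{lemma}\label{lemma:action}
We have
\begin{align*}
e(k,a)Z&=
\begin{cases}
\zeta_k\,e(k+1,c_{k+1})+\mu_k\,b_{k+1}Z&\text{if $a=0$,}\\
\zeta_k\,e(k+1,a+c_{k+1})&\text{if $1\le a\le q-1$,}\\
0&\text{if $a\ge q$,}
\end{cases}\\
e(k,a)U&=
\begin{cases}
-\zeta_k\,b_{k+1}\Theta&\text{if $a=0$,}\\
\mu_k\,b_{k+1}Z&\text{if $a=1$,}\\
\zeta_k\,b_{k+1}&\text{if $a=q$,}\\
0&\text{otherwise.}
\end{cases}
\end{align*}
In particular, $b_kZ=\zeta_kb_{k+1}$ if $S_k$ is short, $b_kZ=0$ if $S_k$ is long, and $b_kU=0$.
\end{lemma}

\begin{proof}
Expand $e(k,a)Y_{q-2}$ by~\eqref{eq:Jacobi}.
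All terms vanish if $a\ge q$.
If $a<q$, the terms with $j=a-1$ and $j=a$ add up to
\[
(-1)^{a-1}\binom{q-1}{a}\zeta_k\,b_{k+1}X^{q-1-a}=-\zeta_k\,e(k+1,a+c_{k+1}).
\]
For $a<j\le q-2$ we have $e(k,a)X^j=\mu_ke(k+1,q-1+c_{k+1}+a-j)$.
This is annihilated by $Y$ unless $a=c_{k+1}=0$ and $j=q-2$, and in that case the term is $-\mu_k\zeta_{k+1}b_{k+2}$.
This proves the formulas for $Z$.

The formulas for $U$ with $a\ge1$ follow from $e(k,a)U=e(k,a-1)Z-e(k,a)ZX$.
They include $b_kU=0$, because $c_k\ne1$.
Finally, $w=e(k,0)-\mu_kb_{k+1}$ satisfies $wX=0$ and $wZ=\zeta_kb_{k+1}X^{q-1}$.
Hence $e(k,0)U=wU=-\zeta_kb_{k+1}\Theta$.
\end{proof}

Let $B$ be the span of all the elements $b_k$.
By Lemma~\ref{lemma:action} it is invariant under $Z$ and annihilated by $U$.
Hence it is annihilated by every $X_k$.

Now take the table of Theorem~\ref{thm:table}, and let $K\ge1$ be such that $S_2,\dots,S_K$ are short, a condition which is void if $K=1$.
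Since $x_1=e(1,q-1)$, Lemma~\ref{lemma:action} shows that $x_k=e(k,q-1)$ and $x_{k+1}=b_{k+1}$ for $1\le k\le K$.
Thus $x_k\Theta=\mu_k[x_{k+1},x]$, by~\eqref{eq:Theta}.
Because $\Theta$ is a derivation, we obtain
\begin{equation}\label{eq:R}
X_k\Theta-\Theta X_k=\mu_k\,(X_{k+1}X-XX_{k+1})\qquad\text{for $1\le k\le K$.}
\end{equation}
The rest of the proof consists in applying these relations to suitable elements of $L$.

\section{The earliest diamond of finite type}\label{sec:earliest}

In this section we use the table of Theorem~\ref{thm:table}, so that $\zeta_k=1$ for all $k$.
The next result says that the diamonds are evenly spaced from the second one to the earliest of finite type.

\begin{theorem}\label{thm:earliest}
Suppose that $N$ is the least index with $\mu_N\ne0$.
Then $S_2,\dots,S_N$ are short.
\end{theorem}

\begin{proof}
Otherwise there is $K$, with $1\le K<N$, such that $S_2,\dots,S_K$ are short and $S_{K+1}$ is long.
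By~\eqref{eq:R} the derivation $\Theta$ commutes with $X_1,\dots,X_K$.
Also, $x_{K+2}=b_{K+1}Z=0$, and so $X_{K+2}=0$.

We first show that $S_{N+1}$ is short.
If it is long, put $u=e(N,q+1-c_{N+1})$, where the second index lies between $1$ and $q-1$.
Then $uU=0$ by Lemma~\ref{lemma:action}, because $b_{N+1}Z=0$.
However,
\[
u\Theta U=\mu_N\,e(N+1,q)U=\mu_Nb_{N+2}\neq0,
\]
which is impossible since $\Theta$ commutes with $U$.

Let $j\le N$ be the largest index such that $S_j$ is long, and put $k=N+1-j$.
Thus, the $k$ strings $S_{j+1},\dots,S_{N+1}$ are short.
Since $e(j,q)Z=0$, formula~\eqref{eq:Xk} gives
\[
e(j,q)X_i=b_{j+1}Z^{i-1}=b_{j+i}\ne0\qquad\text{for $1\le i\le k+1$.}
\]
As $X_{K+2}=0$ it follows that $k\le K$.
Hence $\Theta$ commutes with $X_k$.

The element $u=e(j,q+1)$ exists because $c_j\ge2$.
It is annihilated by $Z$ and by $U$, and hence by $X_k$.
Since $u\Theta=v_j$ we deduce that $v_jX_k=0$.
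On the other hand, for $0\le i\le k-1$ we have $v_jZ^iU=v_{j+i}U=\mu_{j+i}b_{j+i+1}Z$, and this vanishes unless $j+i=N$.
Therefore~\eqref{eq:Xk} gives
\[
v_jX_k=(-1)^{k-1}\mu_N\,b_{N+1}Z=(-1)^{k-1}\mu_N\,b_{N+2}\neq0,
\]
a contradiction.
\end{proof}

\section{The algebras with a diamond of finite type}\label{sec:finite}

Suppose that $\mu_k\neq0$ for some $k$ in the table of Theorem~\ref{thm:table}, and let $K$ be the least such index.
After rescaling $y$ we may assume that $\mu_K=1$.
By Theorem~\ref{thm:earliest} the relations~\eqref{eq:R} hold, with $\mu_k=0$ for $1\le k<K$.

We now cut every string of length $2q-1$, and number the resulting strings from zero.
The old first string becomes $S_0$ and $S_1$, and $S_2,\dots,S_K$ keep their numbers.
In the new table no long string has $c_k=q-1$.
Each $\zeta_k$ is $0$ or $1$.
If $\zeta_k=0$, then $\mu_k=1$, the strings $S_k$ and $S_{k+1}$ are short, and $\zeta_{k+1}=1$.

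For a positive multiple $n$ of $K$ consider the following assertion.
\begin{itemize}
\item[$(\mathrm{P}_n)$]
The strings $S_0,\dots,S_n$ are short.
For $0\le j\le n$ we have $\mu_j=0$ if $K\nmid j$, while $\mu_j\ne0$ and $\zeta_j/\mu_j=j/K$ if $K\mid j$.
\end{itemize}
We know that $(\mathrm{P}_K)$ holds, and we will deduce $(\mathrm{P}_{n+K})$ from $(\mathrm{P}_n)$.

\begin{lemma}\label{lemma:step}
Assume $(\mathrm{P}_n)$, and suppose that $\zeta_{n-1}=1$, which is automatic if $K>1$.
Then $S_j$ is short and $\mu_j=0$ for $n<j<n+K$.
Moreover, with $m=n+K$ we have
\begin{equation}\label{eq:step}
\bigl(\mu_n-(-1)^K\zeta_n\bigr)\,b_mX^{q+1}=\mu_n\,b_mXZX.
\end{equation}
\end{lemma}

\begin{proof}
Let $1\le k\le K$, and assume inductively that $S_j$ is short and $\mu_j=0$ for $n<j<n+k$.
Then $\zeta_j=1$ and $b_j\Theta=0$ for those $j$.
Put $w=e(n-1,0)-\mu_{n-1}b_n$.
Since $wX=0$, relation~\eqref{eq:R} gives
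\begin{equation}\label{eq:w}
wX_k\Theta=\mu_k\,wX_{k+1}X.
\end{equation}
By Lemma~\ref{lemma:action} we have $wZ=e(n,0)$, and $wZ^i\equiv\zeta_ne(n+i-1,0)$ modulo $B$ for $2\le i\le k$.
Hence
\[
wU=-b_n\Theta=-\mu_nb_{n+1}X,
\qquad
wZ^iU=-\zeta_nb_{n+i}\Theta\quad(1\le i\le k),
\]
and the latter vanishes for $i<k$.
Also, $b_{n+1}XZ^{k-1}=b_{n+k}X$.
Now~\eqref{eq:Xk} yields
\[
wX_k=-\mu_nb_{n+k}X,
\qquad
wX_{k+1}=-\mu_nb_{n+k}XZ-(-1)^k\zeta_nb_{n+k}\Theta.
\]
For $k=K$, substitution in~\eqref{eq:w} gives~\eqref{eq:step}.
For $k<K$ it gives $b_{n+k}X^{q+1}=0$.
For any $j$ we have
\begin{equation}\label{eq:cases}
b_jX^{q+1}=
\begin{cases}
\mu_j\,b_{j+1}X^2&\text{if $S_j$ is short,}\\
e(j,c_j-2)&\text{if $S_j$ is long,}
\end{cases}
\end{equation}
and both $b_{j+1}X^2$ and $e(j,c_j-2)$ are elements of the table, hence nonzero.
Therefore $S_{n+k}$ is short and $\mu_{n+k}=0$, which completes the induction.
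\end{proof}

\begin{lemma}\label{lemma:power}
We have $K=p^s$ for some $s\ge0$.
In particular, $(-1)^K=-1$ in $\F$.
\end{lemma}

\begin{proof}
We may assume that $K>1$.
By Lemma~\ref{lemma:step} with $n=K$, the strings $S_0,\dots,S_{2K-1}$ are short, and $(\zeta_j,\mu_j)=(1,0)$ for $0<j<2K$ with $j\ne K$.
Recall that $(\zeta_0,\mu_0)=(0,1)$ and $(\zeta_K,\mu_K)=(1,1)$.

Let $0\le i\le K-2$.
For $j\le K$ the element $e(i,2)Z^j$ is a multiple of $e(i+j,2)$, which is annihilated by $U$.
Hence $X_K$ and $X_{K+1}$ annihilate $e(i,2)$.
Applying~\eqref{eq:R} with $k=K$ to $e(i,2)$ we obtain
\[
\mu_i\,v_{i+1}X_K=v_iX_{K+1}.
\]
We evaluate both sides by~\eqref{eq:Xk}, noting that $v_jU=0$ for $0<j<2K$ with $j\neq K$.
For $i=0$ we have $v_0Z=0$, and the equation reads
\[
(-1)^{K-1}b_{K+2}=v_0UZ^K=b_{K+2}.
\]
For $1\le i\le K-2$ it reads
\[
0=(-1)^{K-i}\binom{K}{i}v_KUZ^i=(-1)^{K-i}\binom{K}{i}b_{K+i+2}.
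\]
If $K=2$, the first equation shows that $p=2$.
If $K>2$, the second one and the symmetry of binomial coefficients show that $p$ divides $\binom{K}{i}$ for $0<i<K$.
Hence $K$ is a power of $p$.
\end{proof}

\begin{lemma}\label{lemma:dichotomy}
Assume $(\mathrm{P}_n)$, and put $m=n+K$.
If $S_m$ is short then $(\mu_n+\zeta_n)\mu_m=\mu_n\zeta_m$.
If $S_m$ is long then $\mu_n+\zeta_n=0$.
\end{lemma}

\begin{proof}
The element $b_mXZX$ equals $\zeta_mb_{m+1}X^2$ if $S_m$ is short, and is zero if $S_m$ is long.
When $\zeta_{n-1}=1$ the conclusion therefore follows from~\eqref{eq:step}, \eqref{eq:cases} and Lemma~\ref{lemma:power}.

Suppose that $\zeta_{n-1}=0$.
Then $K=1$ and $n\equiv1\pmod p$, so $\mu_{n-1}=\zeta_n=\mu_n=1$.
The element $v=v_{n-1}$ satisfies
\[
vZ=0,\qquad vU=b_m,\qquad vX=b_n\in B,\qquad v\Theta=e(n,0).
\]
Hence $v\Theta U=-b_m\Theta$ and $vX_2=b_mZ$.
Applying~\eqref{eq:R} with $k=1$ to $v$ we find that $2b_m\Theta=b_mZX$.
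This gives $2\mu_m=\zeta_m$ if $S_m$ is short, and $2=0$ in $\F$ if $S_m$ is long.
As $\mu_n+\zeta_n=2$, these are the required conclusions.
\end{proof}

\begin{lemma}\label{lemma:short}
Assume $(\mathrm{P}_n)$.
Then $S_{n+K}$ is short.
\end{lemma}

\begin{proof}
Put $m=n+K$, and suppose that $c=c_m>0$.
By Lemma~\ref{lemma:dichotomy} we have $\zeta_n=1$ and $\mu_n=-1$.
By Lemma~\ref{lemma:step}, $S_j$ is short and $\mu_j=0$ for $n<j<m$.
Hence $\zeta_j=1$ for $n\le j\le m$.

We have $v_nZ^i=v_{n+i}$ for $i<K$, and $v_nZ^K=e(m,c+1)$.
Since $c\ne q-1$, it follows that $v_nZ^iU=0$ for $1\le i\le K$.
Furthermore, $v_nUZ^{K-1}=-b_{n+1}Z^K=-b_mZ=0$.
Thus $v_nX_K=v_nX_{K+1}=0$, by~\eqref{eq:Xk}.

Put $g=v_nX=e(n,0)$.
Relation~\eqref{eq:R} with $k=K$, applied to $v_n$, now reads
\[
v_n\Theta X_K=gX_{K+1}=gX_KZ-gZX_K.
\]
But $v_n\Theta=-e(n+1,c_{n+1})\equiv-gZ$ modulo $B$, and so $gX_KZ=0$.

On the other hand, $gZ^i\equiv e(n+i,0)$ modulo $B$ for $0\le i<K$.
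Hence $gZ^iU=-b_{n+i+1}\Theta$, which vanishes for $i<K-1$.
Therefore
\[
gX_K=(-1)^Kb_m\Theta=(-1)^Ke(m,c-1).
\]
Because $1\le c-1\le q-1$, this element is not annihilated by $Z$, a contradiction.
\end{proof}

Assume $(\mathrm{P}_n)$ and put $m=n+K$.
By Lemmas~\ref{lemma:step} and~\ref{lemma:short} the strings $S_{n+1},\dots,S_m$ are short, and $\mu_j=0$ for $n<j<m$.
By Lemma~\ref{lemma:dichotomy} we have $(\mu_n+\zeta_n)\mu_m=\mu_n\zeta_m$.
Since $\mu_n\ne0$ and $(\zeta_m,\mu_m)\ne(0,0)$, this forces $\mu_m\neq0$ and
\[
\zeta_m/\mu_m=1+\zeta_n/\mu_n=m/K.
\]
Thus $(\mathrm{P}_n)$ holds for all positive multiples $n$ of $K=p^s$.
Consequently, $L$ has a table with the same lengths and types as that of $\cL(q,s)$.
As we saw in Section~\ref{sec:generalities}, these data determine the algebra.
This establishes our last result.

\begin{theorem}\label{thm:finite}
A $(-1)$-algebra with parameter $q$ which has a diamond of finite nonzero type is isomorphic with $\cL(q,s)$ for some $s\ge0$.
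\end{theorem}

Theorems~\ref{thm:table}, \ref{thm:infinite} and~\ref{thm:finite} together complete the proof of Theorem~\ref{thm:main}.

\end{document}
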